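\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\tW}{\widetilde W}
\newcommand{\cl}{\mathfrak C}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}.}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bifurcating Markov chains observed at the last generation]{Adaptive estimation for bifurcating Markov chains observed at the last generation}
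\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a bifurcating Markov chain on the $d$-dimensional torus, with conditionally independent sisters, when the genealogy is known but the traits are measured in the last generation only. The transition operator is elliptic in the Sobolev scale and has no further structure. We first prove that it is identifiable if and only if it has no nontrivial symmetry. We then find the minimax exponent for estimating a transition density of smoothness $s$ in $L^2$-loss: it equals $s/(4s+4)$ for $d=1$ and $s/(4s+3d)$ for $d\geq 2$. For a scalar trait, the rate is thus the square root of the rate known when the whole tree is observed. Smooth linear functionals can still be estimated at a nearly parametric rate. The estimators adapt to $s$, and neither the ergodicity rate nor the initial distribution is restricted. We apply the results to bifurcating autoregressive processes and to branching diffusions, whose drift is identified from one generation even when it is not a gradient.
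\end{abstract}

\maketitle

\textbf{Mathematics Subject Classification (2020)}: 62G05, 62M05, 62C20, 60J80, 92D25.

\textbf{Keywords}: Bifurcating Markov chains, lineage tracing, latent variables, identifiability, nonlinear inverse problems, minimax rates of convergence.

\section{Introduction}

\subsection{Bifurcating Markov chains with hidden ancestors}

Bifurcating Markov chains (BMC) describe how a trait is passed on in a population of dividing cells (Cowan and Staudte \cite{CS}, Benjamini and Peres \cite{BP}, Guyon \cite{Guyon}). Write $\GG_m=\{0,1\}^m$ for the $m$-th generation and $\TT_n=\bigcup_{m\le n}\GG_m$. A cell $u$ carries a trait $X_u\in\Ss$ and has two daughters $u0$ and $u1$. In this paper $\Ss=(\RR/\ZZ)^d$. The root trait $X_\emptyset$ has an arbitrary law $\mu_0$. Given $\mathcal F_m=\sigma(X_u,u\in\TT_m)$, the traits of generation $m+1$ are independent, and $X_{u0}$ and $X_{u1}$ both have density $\Qq(X_u,\cdot)$.

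Bitseki Penda, Hoffmann and Olivier \cite{BHO} developed the nonparametric theory of BMC when the whole of $(X_u)_{u\in\TT_n}$ is recorded. For a real trait and an ergodicity rate $\rho<1/2$, they estimate a transition density with Besov smoothness $s>1$ in $L^2$ at the rate
\begin{equation}\label{eq:full}
|\TT_n|^{-s/(2s+2)}
\end{equation}
in $L^2$-loss, up to logarithmic factors, and they show that this exponent is optimal. Their estimator is built from the mother--daughter pairs.

For many traits, gene expression among them, measuring a cell destroys it. The genealogy can still be obtained by imaging or by genetic barcoding, but the data reduce to
$$\mathbb X^n=(X_u)_{u\in\GG_n}.$$
Half of the cells of $\TT_n$ are observed, and yet there is not a single mother--daughter pair in the sample. The invariant density can be estimated from such data (see \cite{BHO} and Bitseki Penda and Delmas \cite{BD}), but in general it does not determine $\Qq$. The dynamics must be inferred from the dependence between sisters and cousins.

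\subsection{Objectives}

We address three questions.
\begin{itemize}
\item[\bf 1)] Decide exactly when the law of $\mathbb X^n$ determines $\Qq$.
\item[\bf 2)] Construct an estimator of $\Qq$ from $\mathbb X^n$ that assumes no parametric or additive structure and does not use the smoothness of $\Qq$.
\item[\bf 3)] Find the minimax exponent, and hence the price of not observing the ancestors.
\end{itemize}

For a finite state space, identification from triples of leaves goes back to Chang \cite{Chang}, and estimation to Mossel and Roch \cite{MR}. In cell biology, the method is known as kin correlation analysis (Hormoz {\it et al.} \cite{HDS,Hormoz}). For a continuous latent variable with three conditionally independent measurements, Hu and Schennach \cite{HuS} prove identifiability under injectivity conditions. They assume in addition that some known functional of the measurement law, such as its mean, equals the latent value. No such normalisation is available here, since the dependence of the daughter on the mother is what we want to learn. Minimax rates are known for nonparametric hidden Markov models with finitely many states (De Castro {\it et al.} \cite{DGL}, Leh\'ericy \cite{Leh}). Gassiat {\it et al.} \cite{GLL} obtain consistency for a general state space and additive noise. We know of no published rate for the transition density of a BMC observed at one generation.

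\subsection{Main results and organisation of the paper}

In Section~\ref{sec:ident} we introduce elliptic transitions, which smooth by exactly $t$ derivatives. Their densities have smoothness $s=t-d/2$. Theorem~\ref{thm:ident} states that an elliptic transition is identifiable if and only if it is {\it rigid}, meaning that the traits cannot be relabelled, generation by generation, without changing the transition.

Section~\ref{sec:stat} contains the statistical results. For rigid $\Qq$ and smooth $f$, Theorem~\ref{thm:pilot} estimates $\Qq f$ at the rate $|\GG_n|^{-1/2+\ep}$. Our main result, Theorem~\ref{thm:main}, shows that the local minimax risk for the density $\Qq$ in $L^2$-loss lies between $|\GG_n|^{-\alpha_d(s)}$ and $|\GG_n|^{-\alpha_d(s)+\ep}$, up to constants, where $\ep>0$ is arbitrary and
\begin{equation}\label{eq:alpha}
\alpha_d(s)=\frac{s}{4s+2d+\max\{d,2\}}.
\end{equation}
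In particular $\alpha_1(s)$ is half of the exponent in \eqref{eq:full}. The estimator is obtained as follows.
\begin{itemize}
\item[\bf i)] We fit the laws of triples of relatives. This gives the low frequencies of $\Qq$ and fixes the labelling of the hidden traits.
\item[\bf ii)] We weight each pair of sisters by a function of one of their cousins. This gives a noisy version of the operator $\Qq^*\Phi\Qq$, where $\Phi$ is a smooth function of the hidden mother that we are free to choose.
\item[\bf iii)] We take for $\Phi$ a matrix-valued function that nearly vanishes at a single point $x$, and solve a linear system. This isolates the mothers whose trait is close to $x$, and yields a smoothed version of $\Qq(x,\cdot)$.
\end{itemize}
The main difficulty is in Step {\bf iii)}. At the optimal resolution, the noise in the system is too large for a perturbation argument in operator norm. We control its powers instead.

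Section~\ref{sec:app} treats two examples. Proofs are given in Section~\ref{sec:proofs}, except for three lemmas that are established in the Appendix.

\section{Identifiability from the last generation}\label{sec:ident}

For $k\in\ZZ^d$, let $e_k(x)=e^{2\pi\ii k\cdot x}$ and $\jb k=\max\{1,|k|_\infty\}$. Let $z_j(x)=e^{2\pi\ii x_j}$. The Sobolev space $H^a$, $a\in\RR$, has norm
$$\|f\|_a=\|\Lambda^af\|_{L^2},\qquad\text{where }\Lambda e_k=\jb ke_k.$$
We write $V_J$ for the span of the $e_k$ with $\jb k\le J$, and $\Pi_J$ for the orthogonal projection on $V_J$. Operator and Hilbert--Schmidt norms refer to $L^2$. A transition density is identified with the operator $\Qq f(x)=\int\Qq(x,y)f(y)dy$, and $\Qq^*$ is its adjoint.

\begin{assumption}\label{ass:ell}
There are $t>d$ and a nondecreasing $L:[0,\infty)\to[1,\infty)$ such that $\Qq(x,y)\geq1/L(0)$ and, for every $a\in\RR$, $\Qq$ is a bijection from $H^a$ onto $H^{a+t}$ with
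$$L(|a|)^{-1}\|f\|_a\le\|\Qq f\|_{a+t}\le L(|a|)\|f\|_a.$$
\end{assumption}

We then say that $\Qq$ is {\it elliptic} of order $t$, and write $\Qq\in\cl(t,L)$. Mapping properties of this kind are usual in statistical inverse problems, see Hoffmann and Rei\ss\ \cite{HR}. By duality, $\Qq^*$ has the same mapping property. Since Dirac masses belong to $H^{-t/2}$, the density $\Qq$ has a bounded continuous version, which we always use. The $L^2$-distance from $\Qq$ to $V_J\otimes V_J$ is of exact order $J^{-s}$, where
$$s=t-d/2.$$
Thus $\Qq\in B^s_{2,\infty}(\Ss^2)$, and $s$ cannot be increased.

\begin{defi}\label{def:sym}
A symmetry of $\Qq$ is a sequence $(\tau_m)_{m\ge0}$ of $C^\infty$ diffeomorphisms of $\Ss$ such that
\begin{equation}\label{eq:sym}
\Qq(f\circ\tau_m)=(\Qq f)\circ\tau_{m+1},\qquad m\geq0,\quad f\in C^\infty(\Ss).
\end{equation}
The transition $\Qq$ is rigid if its only symmetry is $\tau_m\equiv\id$.
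\end{defi}

Since $\Qq$ maps $C^\infty$ onto itself, a symmetry with $\tau_0=\id$ is trivial. Call two transitions {\it indistinguishable} if, for every $n$, there is a choice of initial laws for which they give $\mathbb X^n$ the same distribution.

\begin{thm}\label{thm:ident}
An elliptic transition is rigid if and only if no other elliptic transition is indistinguishable from it.
\end{thm}

We make three comments.

\medskip
\noindent{\bf 1)} Smoothness alone does not make the problem solvable. Take $d=1$ and $\Qq(x,y)=1+\frac12\cos(2\pi jx)\cos(2\pi y)$ with $j\geq2$. For $n\ge2$, the pairs of sisters in $\GG_n$ are independent, with density $1+\frac18\cos(2\pi y)\cos(2\pi y')$, whatever the value of $j$. Assumption~\ref{ass:ell} excludes such examples.

\noindent{\bf 2)} A random walk $\Qq(x,y)=G(y-x)$ is not rigid, because it commutes with translations. Its drift cannot be seen in $\mathbb X^n$. Simple criteria for rigidity are given in Section~\ref{sec:app}.

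\noindent{\bf 3)} An elliptic transition is uniformly ergodic, but its ergodicity rate may be arbitrarily close to $1$. The condition $\rho<1/2$ of \cite{BHO} is not needed, and we assume neither stationarity nor reversibility.

\section{Statistical estimation}\label{sec:stat}

Fix $d<\underline t\le\overline t<\infty$ and $L$. The parameter set is $\cl=\bigcup_{\underline t\le t\le\overline t}\cl(t,L)$, with the topology of $L^2(\Ss^2)$. Let $n\geq36$ and
$$r=\lceil\sqrt n\,\rceil,\qquad N=|\GG_{n-r}|=|\GG_n|^{1-o(1)}.$$
We group the observed cells by their ancestor $u\in\GG_{n-r}$. The descendants of $u0$ are used for a preliminary estimator, and those of $u1$ for the final one.

\subsection{Estimation of smooth functionals}

For $u\in\GG_{n-r}$ and $1\le m\le r-2$, set
$$Y^{u,m}=\big(X_{u0^r},\,X_{u0^{r-m}10^{m-1}},\,X_{u0^{r-m-1}10^m}\big),$$
where $0^j$ is a string of $j$ zeros. The first two lineages meet $m$ generations back, and they meet the third one $m+1$ generations back. Let
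$$\widehat T_m(f,g,h)=\frac1N\sum_{u\in\GG_{n-r}}f(Y_1^{u,m})g(Y_2^{u,m})h(Y_3^{u,m}).$$
For a probability measure $\mu$ on $\Ss$, define
\begin{equation}\label{eq:T}
T_m^{\Qq,\mu}(f,g,h)=\int_\Ss\Qq^mf\cdot\Qq^mg\cdot W_mh,\qquad W_mh=\Qq^*\big((\Qq^{*})^{r-m-1}\mu\cdot\Qq^{m+1}h\big).
\end{equation}
By the Markov property, $\EE[\widehat T_m|\mathcal F_{n-r}]=T_m^{\Qq,\mu}$ when $\mu$ is the empirical measure of generation $n-r$. We treat this unobserved measure as a nuisance parameter, which is why the ergodicity rate plays no role. Put
$$\Delta(T,T')=\max_{1\le m\le r-2}\ \max_{\jb{k_1},\jb{k_2},\jb{k_3}\le N}\big|(T_m-T_m')(e_{k_1},e_{k_2},e_{k_3})\big|.$$
Let $(\tQ_n,\widetilde\mu_n)$ minimise $\Delta(\widehat T,T^{\Qq,\mu})$, up to $N^{-1}$, over $\Qq\in\cl$ and all probability measures $\mu$. The criterion involves finitely many coordinates of $T^{\Qq,\mu}$. The search can therefore be restricted to a fixed countable set, and the minimiser can be chosen measurably.

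\begin{thm}\label{thm:pilot}
Let $\Qq_0\in\cl$ be rigid. For every $f\in C^\infty(\Ss)$, $a\geq0$ and $\ep>0$, there is a neighbourhood $\mathcal V$ of $\Qq_0$ in $\cl$ such that, for large enough $n$,
$$\sup_{\Qq\in\mathcal V}\sup_{\mu_0}\Big(\EE\big[\|\tQ_nf-\Qq f\|_a^2\big]\Big)^{1/2}\le|\GG_n|^{-1/2+\ep}.$$
\end{thm}

\subsection{Estimation of the transition density}\label{sec:est}

Let $\widetilde t$ be the order of $\tQ_n$, and let $\tW$ be the operator $W_1$ computed from $(\tQ_n,\widetilde\mu_n)$. For smooth $f$, the function
$$\tW^{-1}f=\tQ_n^{-2}\Big((\tQ_n^*)^{-1}f\big/(\tQ_n^*)^{r-2}\widetilde\mu_n\Big)$$
is well defined and continuous, since $r\ge6$. Operators act entrywise on vector- and matrix-valued functions.

Fix $\ep\in(0,1/4)$ and set $M=N^{\ep/(4\overline t)}$ and $b=8\overline t/\ep$, so that $M^b=N^2$. We work separately at each resolution $K\in\{1,2,4,\ldots,K_*\}$, where $K_*$ is the largest power of $2$ such that
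\begin{equation}\label{eq:Kstar}
(K_*M^2)^{4\widetilde t+\max\{d,2\}}\le N.
\end{equation}
At resolution $K$ we use the frequencies up to $J=KM$.

Let $q=2^d$ and let $\gamma_1,\ldots,\gamma_{2d}$ be anticommuting Hermitian $q\times q$ matrices with $\gamma_j^2=I$. Such matrices are given by tensor products of Pauli matrices. Define
$$D(y)=\sum_{j=1}^d\big(\gamma_{2j-1}\sin2\pi y_j+\gamma_{2j}(1-\cos2\pi y_j)\big),\qquad\Phi_x(y)=D(y-x)+\ii K^{-1}I.$$
Then $D^2=\omega^2I$, where $\omega(y)=\big(\sum_j(2-2\cos2\pi y_j)\big)^{1/2}$ is comparable to the distance from $y$ to $0$. It follows that
\begin{equation}\label{eq:F}
-\im\big(\Phi_x(y)^{-1}\big)_{11}=F_K(y-x),\qquad F_K=\frac{K^{-1}}{\omega^2+K^{-2}}.
\end{equation}
The Fourier coefficients of $e^{-\theta\omega^2}$ are the transition probabilities $p_\theta(k)$ of a continuous-time simple random walk on $\ZZ^d$. The local limit theorem, used for $K^2\le\theta\le2K^2$, gives
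\begin{equation}\label{eq:cK}
c_K(k):=\jb{F_K,e_k}=K^{-1}\int_0^\infty e^{-\theta/K^2}p_\theta(k)d\theta\gtrsim K^{1-d}\qquad\text{for }\jb k\le K.
\end{equation}

For $u\in\GG_{n-r}$, let $Y^u=(X_{u10^{r-1}},X_{u10^{r-2}1},X_{u10^{r-3}10})$. These are two sisters and a first cousin. For a bounded function $h$, scalar or matrix-valued, define an operator on $V_J$, or on $V_J^q$, by
\begin{equation}\label{eq:Ahat}
\widehat A[h]g=\frac1N\sum_{u\in\GG_{n-r}}\big(\Pi_J\delta_{Y_1^u}\big)\,h(Y_3^u)\,g(Y_2^u).
\end{equation}
Let $\mathbf e=(1,0,\ldots,0)\in\mathbb C^q$. For $x\in\Ss$, let $\widehat g_x\in V_J^q$ solve
\begin{equation}\label{eq:system}
\big(\widehat A[\tW^{-1}\Phi_x]+\ii\lambda\Lambda^{2b}\big)\widehat g_x=(\Pi_J\tQ_n^*1)\,\mathbf e,\qquad\lambda=J^{-2b-2\widetilde t}.
\end{equation}
We put $\widehat g_x=0$ if the system is singular or if its solution has $L^2$-norm larger than $N$. Writing $\widehat g_{x,1}$ for the first coordinate of $\widehat g_x$, set
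$$\widehat H_K(x,\cdot)=-\im\big(\widehat A[\tW^{-1}1]\,\widehat g_{x,1}\big).$$
This estimates the convolution of $\Qq$ with $F_K$ in the first variable. We undo the convolution on the frequencies
$$I_K=\big\{(k,l):K/2<\jb k\le K,\ K/M\le\jb l\le KM\big\}$$
and add up the resolutions:
$$\overline\Qq_n=\sum_{K\le K_*}\sum_{(k,l)\in I_K}\frac{\jb{\widehat H_K,e_k\otimes e_l}}{c_K(k)}\,e_k\otimes e_l.$$
The estimator $\widehat\Qq_n$ is $\overline\Qq_n$ with its values truncated to $[0,\sup_{\Qq\in\cl}\|\Qq\|_{L^\infty}]$.

\begin{thm}\label{thm:main}
Let $\Qq_0\in\cl$ have order $t$, let $s=t-d/2$, and define $\alpha_d(s)$ by \eqref{eq:alpha}.

\smallskip
\noindent{\bf (i)} If $\Qq_0$ is rigid, there is a neighbourhood $\mathcal V$ of $\Qq_0$ in $\cl$ such that, for large enough $n$,
$$\sup_{\Qq\in\mathcal V}\sup_{\mu_0}\Big(\EE\big[\|\widehat\Qq_n-\Qq\|^2_{L^2(\Ss^2)}\big]\Big)^{1/2}\le|\GG_n|^{-\alpha_d(s)+\ep}.$$

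\noindent{\bf (ii)} Let $L'(a)=8^{a+t}L(a)$ and let $\mu_0$ be uniform. For every neighbourhood $\mathcal V$ of $\Qq_0$ in $\cl(t,L')$,
$$\inf_{\check\Qq_n}\sup_{\Qq\in\mathcal V}\Big(\EE\big[\|\check\Qq_n-\Qq\|^2_{L^2(\Ss^2)}\big]\Big)^{1/2}\gtrsim|\GG_n|^{-\alpha_d(s)},$$
where $\check\Qq_n$ ranges over all estimators based on $\mathbb X^n$.
\end{thm}

Let us comment on the scope of this result.

\medskip
\noindent{\bf 1)} Part (i) holds for any $L$, hence for $L'$. So $\alpha_d(s)$ is the exact local minimax exponent at every rigid transition. The estimator depends on $\ep$ and on the class $\cl$, but not on $\Qq_0$, $s$ or $\mu_0$. By a finite covering, (i) holds uniformly on any compact set of rigid transitions in $\cl(t,L)$.

\noindent{\bf 2)} The halving of the exponent for $d=1$ does not come from a change of function class. The class $\cl(t,L')$ lies in a ball of $B^s_{2,\infty}$. At the end of Section~\ref{sec:lower} we check that, on this class, the exponent in \eqref{eq:full} cannot be improved when the whole tree is observed.

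\noindent{\bf 3)} The two regimes in \eqref{eq:alpha} correspond to different hardest perturbations. For $d\geq2$, one mixes arbitrarily the Fourier modes of the mother's trait at a given scale. For $d=1$, it is harder to detect perturbations that are almost local in the mother's trait, although there are fewer of them.

\noindent{\bf 4)} We do not know whether the factor $|\GG_n|^\ep$ can be removed. Unlike \cite{BHO}, we do not cover sisters that are conditionally dependent or have different transitions. The preliminary estimator is defined by a nonconvex minimisation, and we make no claim about its computational cost.

\section{Applications}\label{sec:app}

\subsection{Branching diffusions}

Suppose that the trait of each cell diffuses on $\Ss$ during its life, with a uniformly elliptic generator
$$\mathcal L=\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_jb_j(x)\partial_j$$
whose coefficients are smooth. Both daughters start from the final trait of their mother and evolve independently. The lifetimes are independent of each other and of the motion, and follow a Gamma law with rate $1$ and integer shape $p>d/2$. Let $X_u$ be the trait of $u$ at the end of its life. A related scalar model is studied by Hoffmann and Marguet \cite{HM}, with the whole tree observed.

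Here $\Qq=(1-\mathcal L)^{-p}$. By elliptic regularity and positivity of the heat kernel, Assumption~\ref{ass:ell} holds with $t=2p$. We claim that {\it $\Qq$ is rigid if and only if the identity is the only diffeomorphism that leaves $\mathcal L$ invariant}.

A diffeomorphism that leaves $\mathcal L$ invariant gives a constant symmetry. Conversely, let $(\tau_m)$ be a symmetry. Then $(\Qq^{-1}f)\circ\tau_m=\Qq^{-1}(f\circ\tau_{m+1})$. The operator $\Qq^{-1}$ is injective and does not enlarge supports. Taking $f$ with small support shows that all the $\tau_m$ are equal to one map $\tau$. The conjugate $\mathcal L'$ of $\mathcal L$ by $\tau$ then satisfies $(1-\mathcal L')^p=(1-\mathcal L)^p$. The terms of order $2p$ show that the diffusion matrices agree, and the terms of order $2p-1$ then show that the drifts agree. This proves the claim.

Under this condition, and for known $p$, the last generation identifies both the diffusion matrix and the whole drift, and Theorems~\ref{thm:pilot} and~\ref{thm:main}\,(i) apply. In contrast, inference from snapshots without genealogy usually has to assume that the drift is a gradient, as in Lavenant {\it et al.} \cite{LZKS}.

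\subsection{Bifurcating autoregressive processes}

Let $d=1$, so that the trait is a phase, and consider
$$X_{u0}=f(X_u)+\xi_{u0},\qquad X_{u1}=f(X_u)+\xi_{u1}\pmod 1,$$
where $f$ is a smooth diffeomorphism of the circle. The $\xi_u$ are independent, with a positive density $G$ that is smooth away from $0$ and satisfies $|\jb{G,e_k}|\asymp\jb k^{-t}$ for some $t>1$. Wrapped Laplace laws and wrapped Gamma laws of shape $t$ are examples. Both $f$ and $G$ are unknown. The transition $\Qq(x,y)=G(y-f(x))$ is elliptic of order $t$. We claim that {\it it is rigid as soon as $|f'|$ is invariant under no nontrivial rotation or reflection}.

Indeed, \eqref{eq:sym} reads $\Qq(x,y)=\Qq(\tau_{m+1}(x),\tau_m(y))|\tau_m'(y)|$. The density $\Qq$ fails to be smooth exactly on the graph of $f$, so $\tau_m\circ f=f\circ\tau_{m+1}$. Taking $y=f(x)$ gives $|\tau_m'|=1$, so every $\tau_m$ is an isometry. Hence $|f'|=|f'|\circ\tau_{m+1}$. This forces $\tau_{m+1}=\id$, and then $\tau_m=\id$.

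Theorems~\ref{thm:ident},~\ref{thm:pilot} and~\ref{thm:main}\,(i) therefore apply. In both examples, an estimator that exploits the special form of $\Qq$ may converge faster.

\section{Proofs}\label{sec:proofs}

\subsection{Preparation: a stability estimate}\label{sec:stab}

In this subsection everything is deterministic. All objects are sequences indexed by an infinite set of integers $n$. We drop the index, and each estimate is meant for large enough $n$.

Write $A\prec B$ if $A=O(N^\theta B)$ for every $\theta>0$. A sequence of functions $f$ is {\it bounded} if $\|f\|_a=O(1)$ for every $a$, and {\it moderate} if $\|f\|_a\prec1$ for every $a$. We write $f\approx g$ if $\sqrt N(f-g)$ is moderate, and likewise for numbers. A sequence of maps $\sigma:\Ss\to\Ss$ is bounded if the $z_j\circ\sigma$ are. We use two rules.
\begin{itemize}
\item[(R1)] If $f$ is moderate and $\|f\|_0\prec N^{-1/2}$, then $f\approx0$.
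\item[(R2)] If $f$ is moderate and $\int fg\approx0$ for every moderate $g$, then $f\approx0$.
\end{itemize}
The first follows from the interpolation inequality
\begin{equation}\label{eq:interp}
\|f\|_a\le\|f\|_0^{1-\theta}\|f\|_{a/\theta}^\theta,\qquad0<\theta<1.
\end{equation}
For the second, \eqref{eq:interp} shows that $g=\overline f/(\|f\|_0+N^{-1/2})$ is moderate. This choice gives $\|f\|_0\prec N^{-1/2}$, and (R1) applies.

A sequence of linear operators that preserves bounded sequences also preserves moderate ones, as is seen by multiplying by $N^{-\theta}$. It therefore preserves $\approx$. This applies to composition with a bounded map. For $\Qq\in\cl$ and fixed $m$, it also applies to $\Qq$, $\Qq^*$, $W_m$ and their inverses. Indeed, $(\Qq^*)^{r-m-1}\mu\geq1/L(0)$, and this sequence is bounded because $r\to\infty$.

\begin{lem}\label{lem:stab}
Let $\Qq,\tQ$ be sequences in $\cl$, of orders $t,\widetilde t$, and let $\mu,\widetilde\mu$ be sequences of probability measures. Suppose that $\Qq$ converges to a rigid $\Qq_0\in\cl$ and that
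\begin{equation}\label{eq:close}
\Delta\big(T^{\Qq,\mu},T^{\tQ,\widetilde\mu}\big)\le3nN^{-1/2}.
\end{equation}
Then $|\widetilde t-t|\lesssim1/\log N$ and, for every moderate $f$,
$$\tQ f\approx\Qq f,\qquad\tQ^*f\approx\Qq^*f,\qquad\tW_1f\approx W_1f.$$
\end{lem}

\begin{proof}
The Fourier coefficients of a moderate function have $\ell^1$-norm $\prec1$, and those with $\jb k>N$ contribute $O(N^{-1})$. So \eqref{eq:close} gives, for each fixed $m\geq1$ and all moderate $f,g,h$,
\begin{equation}\label{eq:TT}
T_m^{\Qq,\mu}(f,g,h)\approx T_m^{\tQ,\widetilde\mu}(f,g,h).
\end{equation}

\step1 We show that there is a bounded sequence of diffeomorphisms $\sigma_m$, with bounded inverses, such that
\begin{equation}\label{eq:sigma}
\tQ^mf\approx(\Qq^mf)\circ\sigma_m\qquad\text{for every moderate }f.
\end{equation}
This is a quantitative form of the principle, used in \cite{Chang,HuS}, that three conditionally independent views determine a latent variable up to relabelling.

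Put $U=\tQ^m\Qq^{-m}$ and $U'=\tW_mW_m^{-1}$. Then \eqref{eq:TT} reads
$$\int fgh\approx\int Uf\cdot Ug\cdot U'h.$$
Apply this to $(f,g,h)$ and to $(fg,1,h)$, and note that $U1=1$. Since $U'h$ is an arbitrary moderate sequence, (R2) yields
\begin{equation}\label{eq:mult}
U(fg)\approx Uf\cdot Ug.
\end{equation}
As $U$ commutes with complex conjugation, $|Uz_j|^2\approx1$. We may thus define a smooth map $\sigma_m$ by $z_j\circ\sigma_m=Uz_j/|Uz_j|$. It is bounded, and $Uz_j\approx z_j\circ\sigma_m$.

Let $B\prec1$. Every sequence $e_k$ with $\jb k\le B$ is moderate. Choosing the worst $k$ for each $n$ in \eqref{eq:mult}, we get
$$\max_{\jb k\le B}\big\|U(e_kz_j^{\pm1})-Ue_k\cdot(z_j^{\pm1}\circ\sigma_m)\big\|_0\prec N^{-1/2}.$$
We sum along a lattice path of length at most $dB$ from $0$ to $k$. Since $|z_j\circ\sigma_m|=1$, this gives $\max_{\jb k\le B}\|Ue_k-e_k\circ\sigma_m\|_0\prec N^{-1/2}$.

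Now let $f$ be moderate. For each integer $j\geq1$, we have $\|f-\Pi_{N^{1/j}}f\|_j\le N^{-1/2}$ for large $n$. A diagonal choice gives $B\prec1$ with $f\approx\Pi_Bf$. Expanding $\Pi_Bf$ in Fourier series and using (R1), we obtain $Uf\approx f\circ\sigma_m$. This is \eqref{eq:sigma}.

Exchanging $\Qq$ and $\tQ$ gives a bounded $\sigma_m'$ with $U^{-1}f\approx f\circ\sigma_m'$. Both $\sigma_m\circ\sigma_m'$ and $\sigma_m'\circ\sigma_m$ then tend to $\id$ in $C^\infty$. So $\sigma_m$ is a diffeomorphism for large $n$, and its inverse is bounded.

\step2 Put $\sigma_0=\id$ and $\tau_m=\sigma_{m+1}\circ\sigma_m^{-1}$. Using \eqref{eq:sigma} for $m$ and $m+1$, we get $\tQ(f\circ\sigma_m)\approx(\Qq f)\circ\sigma_{m+1}$ for all $m\geq 0$. We apply this to both sides of $\tQ((f\circ\tau_m)\circ\sigma_m)=\tQ(f\circ\sigma_{m+1})$ and find
\begin{equation}\label{eq:approxsym}
\Qq(f\circ\tau_m)\approx(\Qq f)\circ\tau_{m+1},\qquad m\ge0.
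\end{equation}
From any subsequence we can extract another one along which every $\tau_m$ converges in $C^\infty$ to a diffeomorphism. The limits form a symmetry of $\Qq_0$, which is rigid. Hence $\tau_m=\id+v_m$, where the vector field $v_m$ tends to $0$ in $C^\infty$.

\step3 We claim that $\zeta=\|v_0\|_0$ satisfies $\zeta\prec N^{-1/2}$. Suppose not. We may then assume that $\zeta\geq N^{-1/2+\theta}$ for some $\theta>0$, so that every error $\approx0$ is $o(\zeta)$ in each $H^a$.

Taking $f=\Qq^{-1}z_j$ in \eqref{eq:approxsym} gives $\|v_{m+1}\|_0\lesssim\|v_m\|_0+o(\zeta)$. Thus $w_m=v_m/\zeta$ is bounded in $L^2$ for each $m$. By \eqref{eq:interp}, $\|v_m\|_a\lesssim\zeta^{3/4}$ for every $a$. Let $(\tau_m)_*g=(g/|\det\nabla\tau_m|)\circ\tau_m^{-1}$ denote the push-forward of a density. For bounded $f$ and $g$, Taylor's formula gives, in each $H^a$,
$$f\circ\tau_m=f+v_m\cdot\nabla f+O(\zeta^{3/2}),\qquad(\tau_m)_*g=g-\dv(gv_m)+O(\zeta^{3/2}).$$
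By (R2), the transpose of \eqref{eq:approxsym} also holds: $(\tau_m)_*\Qq^*g\approx\Qq^*(\tau_{m+1})_*g$. Dividing by $\zeta$, we obtain, in each $H^a$,
\begin{align}
\Qq(w_m\cdot\nabla f)-w_{m+1}\cdot\nabla\Qq f&\to0,\label{eq:lin1}\\
\dv(w_m\Qq^*g)-\Qq^*\dv(w_{m+1}g)&\to0.\label{eq:lin2}
\end{align}
Use \eqref{eq:lin2} with $\Qq^*g=1$ and with $\Qq^*g=z_j$. The $j$-th component of a vector field $w$ equals $(\dv(z_jw)-z_j\dv w)/(2\pi\ii z_j)$. Therefore
$$\|w_m\|_{a+\underline t-1}\lesssim1+\|w_{m+1}\|_a,\qquad a\ge0.$$
Since $\underline t>1$, iteration shows that each $w_m$ is bounded in every $H^a$. Along a subsequence, each $w_m$ converges in $C^\infty$ to a field $w_m^\infty$, and $\|w_0^\infty\|_0=1$. By \eqref{eq:lin1},
$$\Qq_0(w_m^\infty\cdot\nabla f)=w_{m+1}^\infty\cdot\nabla\Qq_0f,\qquad f\in C^\infty(\Ss).$$
Let $(\phi_m^\theta)_{\theta\in\RR}$ be the flow of $w_m^\infty$. The function $F=\Qq_0(f\circ\phi_m^\theta)$ solves $\partial_\theta F=w_{m+1}^\infty\cdot\nabla F$, so it equals $(\Qq_0f)\circ\phi_{m+1}^\theta$. Hence $(\phi_m^\theta)_{m\geq0}$ is a symmetry of $\Qq_0$ for every $\theta$. It is nontrivial for some $\theta$, a contradiction.

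\step4 Since $\sigma_1=\id+v_0$, Step 3, \eqref{eq:sigma} and (R1) give $\tQ f\approx\Qq f$. By (R2), $\tQ^*f\approx\Qq^*f$. Taking $m=1$ and $g=1$ in \eqref{eq:TT}, we get $\int\Qq f\cdot(W_1-\tW_1)h\approx0$, and so $\tW_1h\approx W_1h$.

Finally, $T_1^{\Qq,\mu}(e_k,e_{-k},1)=\int|\Qq e_k|^2W_11\asymp\jb k^{-2t}$, and similarly for $\tQ$. For $\jb k=\lfloor N^{1/(8\overline t)}\rfloor$, both quantities are $\gtrsim N^{-1/4}$. By \eqref{eq:close} their ratio tends to $1$. Thus $\jb k^{t}\asymp\jb k^{\widetilde t}$, which is the bound on $\widetilde t-t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ident}}

Let $\Qq$ be rigid, and let $\Qq'$ be elliptic and indistinguishable from $\Qq$. Choose $\cl$ so that it contains both. Fix $u\in\GG_{n-r}$ and let $\mu,\mu'$ be the laws of $X_u$ in the two models. Each triple $Y^{u,m}$ has the same law in both, so $T^{\Qq,\mu}=T^{\Qq',\mu'}$. Lemma~\ref{lem:stab} gives $\|\Qq'f-\Qq f\|_0\prec N^{-1/2}$ for smooth $f$. Hence $\Qq'=\Qq$.

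Conversely, let $(\tau_m)$ be a symmetry with $\tau_0\neq\id$. The transition $\Qq'f=(\Qq f)\circ\tau_0$ is elliptic and differs from $\Qq$. Put $\sigma_0=\id$ and $\sigma_{m+1}=\tau_m\circ\sigma_m$. Repeated use of \eqref{eq:sym} gives $\Qq'(f\circ\sigma_m)=(\Qq f)\circ\sigma_{m+1}$. Let $X'$ be a BMC with transition $\Qq'$, and set $X_u=\sigma_{n-m}(X_u')$ for $u\in\GG_m$, $m\le n$. Then $(X_u)_{u\in\TT_n}$ is a BMC with transition $\Qq$, and it coincides with $X'$ on $\GG_n$.\qed

\subsection{Proof of Theorem~\ref{thm:pilot}}\label{sec:proofpilot}

Let $\mu$ be the empirical measure of generation $n-r$, and let $\Omega_n=\{\Delta(\widehat T,T^{\Qq,\mu})\le nN^{-1/2}\}$. Given $\mathcal F_{n-r}$, the terms of each $\widehat T_m$ are independent. Hoeffding's inequality gives
$$\PP(\Omega_n^c)\le4r(2N+1)^{3d}e^{-n^2/4},$$
which is smaller than any power of $|\GG_n|^{-1}$. On $\Omega_n$, the pair $(\tQ_n,\widetilde\mu_n)$ satisfies \eqref{eq:close}.

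If the theorem were false, its bound would fail along an infinite set of integers $n$, for some transitions $\Qq_n\to\Qq_0$ and some initial laws. The loss is uniformly bounded. So for large $n$ in this set, some outcome in $\Omega_n$ would satisfy $\|\tQ_nf-\Qq_nf\|_a\geq\frac12|\GG_n|^{-1/2+\ep}$. This contradicts Lemma~\ref{lem:stab}.\qed

\subsection{Proof of Theorem~\ref{thm:main}, upper bound}\label{sec:upper}

As above, it is enough to prove the bound along an arbitrary sequence $\Qq=\Qq_n\to\Qq_0$, with arbitrary initial laws. In this proof, $t$ and $s$ refer to $\Qq_n$. They converge to the values for $\Qq_0$, because $\|\Qq_ne_k\|_0\asymp\jb k^{-t}$ uniformly in $n$ and $k$. Put
$$\kappa=4t+\max\{d,2\},\qquad\text{so that}\quad\alpha_d(s)=s/\kappa.$$

We condition on $\mathcal F_{n-r}$ and on the subtrees rooted at the $u0$, $u\in\GG_{n-r}$, and write $\EE'$ for the conditional expectation. The preliminary estimator is now fixed. Since $\widehat\Qq_n$ is bounded, we need only consider an arbitrary sequence of outcomes in $\Omega_n$. Lemma~\ref{lem:stab} applies to this sequence.

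The $Y^u$ are conditionally independent, with uniformly bounded densities on $\Ss^3$. By \eqref{eq:T},
$$\EE'\widehat A[h]=\Pi_J\Qq^*(W_1h)\Qq,$$
where $W_1h$ acts by multiplication. Let $\Phi$ be $1$ or $\Phi_x$. Then $\tW^{-1}\Phi$ is bounded and $W_1\tW^{-1}\Phi\approx\Phi$, so
\begin{equation}\label{eq:mean}
\big\|\EE'\widehat A[\tW^{-1}\Phi]-\Pi_J\Qq^*\Phi\Qq\big\|_\op\prec N^{-1/2}.
\end{equation}
Here and below, the estimates are uniform in $x$ and $K\le K_*$, since these may be chosen freely for each $n$. The bound on $\widetilde t-t$ and \eqref{eq:Kstar} give
\begin{equation}\label{eq:theta}
\lambda\asymp J^{-2b-2t},\qquad(K_*M^2)^\kappa\asymp N,\qquad\vartheta:=(J^\kappa/N)^{1/2}\lesssim M^{-\kappa/2}.
\end{equation}
In particular $\vartheta$ is at most a negative power of $N$. We need two lemmas, which are proved in the Appendix.

\begin{lem}\label{lem:res}
The operator $A_x=\Pi_J\Qq^*\Phi_x\Qq+\ii\lambda\Lambda^{2b}$ is invertible on $V_J^q$, and
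$$\|A_x^{-1}\|_\HS^2\lesssim J^\kappa\log(2K).$$
\end{lem}

\begin{lem}\label{lem:mom}
Let $h$ be a uniformly bounded matrix-valued function, and let $Z=\widehat A[h]-\EE'\widehat A[h]$. For every integer $p\ge1$, every nonrandom operator $R$ on $V_J^q$ and every nonrandom $g\in V_J^q$,
$$\EE'\|(RZ)^pg\|_0^2\le C_p\big(\|R\|_\HS^2/N\big)^p\|g\|_0^2.$$
\end{lem}

\step1 The target of $\widehat g_x$ is $g_x=\Qq^{-1}(\Phi_x^{-1}\mathbf e)$. By \eqref{eq:F}, the function $H_K(x,\cdot)=-\im(\Qq^*\Qq g_{x,1})$ equals $\int F_K(x'-x)\Qq(x',\cdot)dx'$. Therefore
\begin{equation}\label{eq:HK}
\jb{H_K,e_k\otimes e_l}=c_K(k)\jb{\Qq,e_k\otimes e_l}.
\end{equation}
The derivatives of order $j$ of $\Phi_x^{-1}$ are $O\big((\omega(\cdot-x)+K^{-1})^{-1-j}\big)$. So $\|\Phi_x^{-1}\mathbf e\|_a\lesssim K^{a+1-d/2}$ for integers $a\geq d$, and for real $a\geq d$ by interpolation. With $\Gamma=K^{t+1-d/2}$, we obtain
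$$\|g_x\|_0\lesssim\Gamma,\qquad J^{-b}\|g_x\|_b\lesssim M^{-b}\Gamma=N^{-2}\Gamma.$$
Since $\Phi_x\Qq g_x=\mathbf e$ and $\lambda\|\Lambda^{2b}\Pi_Jg_x\|_0\lesssim J^{-b}\|g_x\|_b$, it follows that
\begin{equation}\label{eq:bias}
\|g_x-\Pi_Jg_x\|_0+\|A_x\Pi_Jg_x-(\Pi_J\Qq^*1)\mathbf e\|_0\lesssim N^{-2}\Gamma.
\end{equation}

\step2 We prove that
\begin{equation}\label{eq:gerr}
\EE'\|\widehat g_x-g_x\|_0^2\prec\vartheta^2\Gamma^2.
\end{equation}
Write the operator in \eqref{eq:system} as $\overline A+Z$, where $\overline A$ is its conditional mean. By \eqref{eq:mean} and Lemma~\ref{lem:res}, $\|A_x^{-1}(\overline A-A_x)\|_\op\prec\vartheta$. For large $n$, the inverse $R=\overline A^{-1}$ therefore exists, and $\|R\|_\HS\prec\sqrt N\vartheta$.

Let $g^\circ=R(\Pi_J\tQ_n^*1)\mathbf e$. By \eqref{eq:mean}, \eqref{eq:bias} and $\tQ_n^*1\approx\Qq^*1$, we have $\|\overline A(g^\circ-\Pi_Jg_x)\|_0\prec N^{-1/2}\Gamma$. Hence
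\begin{equation}\label{eq:gcirc}
\|g^\circ-g_x\|_0\prec\vartheta\Gamma.
\end{equation}
Summing Lemma~\ref{lem:mom} over an orthonormal basis gives $\EE'\|(RZ)^p\|_\HS^2\prec J^d\vartheta^{2p}$. By \eqref{eq:theta}, we can fix $p$ so large that the event $\mathcal E=\{\|(RZ)^p\|_\op\le1/2\}$ has conditional probability at least $1-N^{-4}$. On $\mathcal E$, the operator $I+RZ$ is invertible, the solution of \eqref{eq:system} is $(I+RZ)^{-1}g^\circ$, and
$$(I+RZ)^{-1}g^\circ-g^\circ=\big(I-(-RZ)^p\big)^{-1}\sum_{j=1}^p(-RZ)^jg^\circ.$$
The first factor on the right has norm at most $2$. By Lemma~\ref{lem:mom}, the sum has mean square $\prec\vartheta^2\Gamma^2$.

For large $n$ we have $\|g_x\|_0\le N/2$. So replacing a solution of norm larger than $N$ by $0$ does not increase its distance to $g_x$. Outside $\mathcal E$, this distance is at most $2N$. Together with \eqref{eq:gcirc}, this proves \eqref{eq:gerr}.

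\step3 Let $\widehat C=\widehat A[\tW^{-1}1]$ and $\mathfrak d=\dim V_J\asymp J^d$. We recall the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. Let $S_u$ be independent centred $\mathfrak d\times\mathfrak d$ matrices of norm at most $B$, and suppose that $\sum\EE S_uS_u^*$ and $\sum\EE S_u^*S_u$ have norm at most $v$. Then
$$\PP\Big(\big\|\sum S_u\big\|_\op\geq y\Big)\le2\mathfrak d\exp\Big(-\frac{y^2}{2v+2By/3}\Big).$$
The vectors $\psi_y=\Pi_J\delta_y$ satisfy $\|\psi_y\|_0^2=\mathfrak d$ and $\int\psi_y\psi_y^*dy=I$. The terms of $N\widehat C$ are bounded multiples of $\psi_{Y_1^u}\psi_{Y_2^u}^*$, so we may take $B\lesssim\mathfrak d$ and $v\lesssim N\mathfrak d$. We choose $y=n\sqrt{N\mathfrak d}$ and use \eqref{eq:mean}. Outside an event of probability $e^{-cn^2}$,
$$\|\widehat C-\Pi_J\Qq^*\Qq\|_\op^2\prec J^d/N.$$
The exceptional event is negligible, because $\|\widehat C\|_\op\lesssim\mathfrak d$ and $\|\widehat g_x\|_0\le N$ always hold.

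Let $\Pi$ be the projection on the frequencies $K/M\le\jb l\le J$. Then $\|\Pi\Qq^*\Qq\|_\op\lesssim(M/K)^{2t}$, and
$$\Pi(\widehat C\widehat g_{x,1}-\Qq^*\Qq g_{x,1})=\Pi(\widehat C-\Pi_J\Qq^*\Qq)\widehat g_{x,1}+\Pi\Qq^*\Qq(\widehat g_{x,1}-g_{x,1}).$$
The projection $\Pi$ commutes with taking imaginary parts. By \eqref{eq:gerr},
\begin{equation}\label{eq:Herr}
\EE'\big\|\Pi\big(\widehat H_K(x,\cdot)-H_K(x,\cdot)\big)\big\|_0^2\prec\Gamma^2\Big(\frac{J^d}N+\frac{M^{4t}}{K^{4t}}\vartheta^2\Big)\lesssim\Gamma^2\frac{M^{4t}}{K^{4t}}\frac{J^\kappa}N.
\end{equation}

\step4 We integrate \eqref{eq:Herr} in $x$ and use Parseval's identity, \eqref{eq:HK} and \eqref{eq:cK}. This gives
$$\EE'\sum_{(k,l)\in I_K}|\jb{\overline\Qq_n-\Qq,e_k\otimes e_l}|^2\prec K^{2d-2}\,\Gamma^2\frac{M^{4t}}{K^{4t}}\frac{J^\kappa}N\le K^{-2s}\frac{(KM^2)^\kappa}N.$$
Since $\kappa>2s$, the sum over $K\le K_*$ is $\prec K_*^{-2s}$.

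It remains to bound the coefficients of $\Qq$ outside $\bigcup_KI_K$. Recall that $\|\Qq^*e_k\|_a\lesssim\jb k^{a-t}$. With $a=0$, the frequencies $\jb k>K_*$ contribute $O(K_*^{-2s})$ to the squared error. With $a=b$ and $a=-b$, the other omitted coefficients contribute $O(M^{-2b}\sum_k\jb k^{-2t})=O(N^{-4})$. The final truncation can only reduce the error. Therefore
$$\EE'\|\widehat\Qq_n-\Qq\|_{L^2}^2\prec K_*^{-2s}\asymp N^{-2s/\kappa}M^{4s}\le N^{-2\alpha_d(s)+\ep}.$$
Since $N=|\GG_n|^{1-o(1)}$ and $s$ converges, this proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:main}, lower bound}\label{sec:lower}

Now $t$ is the order of $\Qq_0$, and $\kappa=4t+\max\{d,2\}$. Let $J$ be a large even integer. Let $\mathcal B_J$ be the set of real antisymmetric operators $A$ with $\|A\|_\op\le1/4$ that act on the span of the $e_k$ with $J\le\jb k\le8J$, and vanish on its orthogonal complement. Put $c(A)=\max_j\|z_jA-Az_j\|_\op$. The following lemma is proved in the Appendix.

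\begin{lem}\label{lem:pack}
There is a set $\mathcal A\subset\mathcal B_J$ with $\log|\mathcal A|\gtrsim J^{2d}$ whose distinct elements satisfy $\|A-A'\|_\HS^2\gtrsim J^d$. If $d=1$, there is another set $\mathcal A\subset\mathcal B_J$ with the same separation, with $\log|\mathcal A|\gtrsim J$, and with $c(A)\lesssim J^{-1}$ for all $A\in\mathcal A$.
\end{lem}

We use the first set when $d\geq2$ and the second when $d=1$. The hypotheses are $\Qq_A=e^A\Qq_0$, $A\in\mathcal A$.

\step1 The operator $e^A$ is orthogonal, and $e^A1=1$. Both $e^A$ and $e^{-A}$ have norm at most $8^{|a|}$ on $H^a$. For $d/2<a<t/2$, the operator $\Qq_A-\Qq_0$ has norm $O(J^{2a-t})$ from $H^{-a}$ to $H^a$, so its kernel tends to $0$ uniformly. For large $J$, $\Qq_A$ is therefore a transition density that lies in $\cl(t,L')$ and in $\mathcal V$.

The exponential series gives $\|e^A-e^{A'}\|_\HS\geq(2-e^{1/4})\|A-A'\|_\HS$. Hence, for $A\neq A'$,
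\begin{equation}\label{eq:sep}
\|\Qq_A-\Qq_{A'}\|_{L^2}=\|\Qq_0^*(e^{-A}-e^{-A'})\|_\HS\gtrsim J^{-t+d/2}=J^{-s}.
\end{equation}
We also have $\|\Qq_A-\Qq_0\|_{L^2}\lesssim J^{-s}$.

\step2 For kernels $P(x,y)$ and $P'(x,y')$, where $y$ and $y'$ may consist of several traits, put $(P\odot P')(x,y,y')=P(x,y)P'(x,y')$. Operators act on the variable $x$. Define
$$B_A=\Qq_A(\Qq_A\odot\Qq_A),\qquad P_A=\Qq_A(B_A\odot B_A).$$
Then $P_A(x,\cdot)$ is the density of the four granddaughters of $u0$, given $X_u=x$. It is uniformly bounded above and below.

We add to the data the generations $n-3,n-6,\ldots$ down to $n_0\in\{0,1,2\}$, and all the generations before $n_0$. This can only increase the Kullback--Leibler divergence. All the $X_u$ have uniformly bounded densities. So the chain rule shows that the laws $\PP_A$ of $\mathbb X^n$ satisfy
\begin{equation}\label{eq:KL}
\mathrm{KL}(\PP_A,\PP_0)\lesssim1+2^n\|P_A-P_0\|_{L^2}^2.
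\end{equation}

\step3 For a kernel $P$, let $P^{(l)}=\int P(x,\cdot)e_{-l}(x)dx$ and $[P]_a^2=\sum_l\jb l^{2a}\|P^{(l)}\|_{L^2}^2$. Note that $[\Qq_0P]_a\lesssim[P]_{a-t}$. We say that $P$ is $a$-smoothing if it maps $L^2$ into $H^a$ with norm $O(1)$. We use three facts.
\begin{itemize}
\item[(a)] If $P$ and $P'$ are $a$-smoothing and $a>d/2$, so is $P\odot P'$. Indeed, restriction to the diagonal maps $H^a\otimes H^a$ into $H^a$, by the Cauchy--Schwarz inequality and $\sum_l\jb l^{-2a}\jb{k-l}^{-2a}\lesssim\jb k^{-2a}$.
\item[(b)] If $P$ is $a$-smoothing, then $[(e^A-I)P]_{a'}\lesssim J^{d/2+a'-a}$. Indeed, only $O(J^d)$ frequencies are involved, and they are all of order $J$.
\item[(c)] If $P'$ is $2t$-smoothing, then $[P\odot P']_{-t}\lesssim[P]_{-t}$. This follows from $\jb k^{-t}\lesssim\jb{k-l}^{-t}\jb l^t$, Young's inequality and $\sum_l\jb l^t\|P'^{(l)}\|_{L^2}\lesssim\sum_l\jb l^{-t}<\infty$.
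\end{itemize}
By (a), $B_A$ is $2t$-smoothing and $\Qq_0(B_A\odot B_A)$ is $3t$-smoothing. Let $S=\Qq_A\odot\Qq_A-\Qq_0\odot\Qq_0$. We have
\begin{align*}
P_A-P_0&=(e^A-I)\Qq_0(B_A\odot B_A)+\Qq_0(B_A\odot B_A-B_0\odot B_0),\\
B_A-B_0&=(e^A-I)\Qq_0(\Qq_A\odot\Qq_A)+\Qq_0S.
\end{align*}
By (b) and (c),
$$\|P_A-P_0\|_{L^2}\lesssim J^{d/2-3t}+[B_A-B_0]_{-t}\lesssim J^{d/2-3t}+[S]_{-2t}.$$
The function $S^{(l)}$ is the kernel of $\Qq_0^*(e^{-A}e_{-l}e^A-e_{-l})\Qq_0$. The operator in the middle has norm at most $\|e_{-l}A-Ae_{-l}\|_\op\le d\jb lc(A)$. If $\jb l\le J/2$, it involves only frequencies between $J/2$ and $9J$, on both sides. For such $l$,
$$\|S^{(l)}\|_{L^2}\lesssim J^{d/2-2t}\jb lc(A).$$
For the other $l$, we use $\sum_l\|S^{(l)}\|_{L^2}^2=\|S\|_{L^2}^2\lesssim\|\Qq_A-\Qq_0\|_{L^2}^2\lesssim J^{d-2t}$. Since $\sum_l\jb l^{2-4t}<\infty$, we conclude that
\begin{equation}\label{eq:block}
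\|P_A-P_0\|_{L^2}^2\lesssim J^{d-4t}\big(c(A)^2+J^{-2t}\big).
\end{equation}

\step4 The right side of \eqref{eq:block} is $O(J^{1-\kappa})$ for $d=1$, and $O(J^{2d-\kappa})$ for $d\ge2$. In both cases \eqref{eq:KL} gives
$$\mathrm{KL}(\PP_A,\PP_0)\lesssim1+2^nJ^{-\kappa}\log|\mathcal A|.$$
Take $J\sim C2^{n/\kappa}$, with $C$ so large that these divergences are at most $\frac14\log|\mathcal A|$ for large $n$. By Fano's inequality, any guess of $A$ is wrong with probability at least $1/2$ for some $A\in\mathcal A$. By \eqref{eq:sep}, the minimax risk is $\gtrsim J^{-s}\asymp|\GG_n|^{-\alpha_d(s)}$. This proves (ii).\qed

\medskip
Suppose instead that the whole tree is observed. The divergence is then $O(2^n\|\Qq_A-\Qq_0\|_{L^2}^2)=O(2^nJ^{-2s})$. The first set of Lemma~\ref{lem:pack}, with $J\sim C2^{n/(2s+2d)}$, gives the lower bound $|\TT_n|^{-s/(2s+2d)}$. This justifies Comment 2) after Theorem~\ref{thm:main}.

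\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:res}}

Let $\beta=b+t$, so that $\lambda\asymp J^{-2\beta}$, and write $D_x=D(\cdot-x)$. Equip $E=\Qq(V_J^q)$ with the $L^2$ inner product. Define an operator $B$ on $E$ by
$$\jb{B\Qq g,\Qq f}=\jb{A_xg,f}=\jb{D_x\Qq g,\Qq f}+\ii K^{-1}\jb{\Qq g,\Qq f}+\ii\lambda\jb{\Lambda^bg,\Lambda^bf}.$$
For $\varphi=\Qq g\in E$, we have
\begin{equation}\label{eq:coercive}
\im\jb{B\varphi,\varphi}=K^{-1}\|\varphi\|_0^2+\lambda\|g\|_b^2.
\end{equation}
So the singular values of $B$ are at least $K^{-1}$. The inverse of $\Qq:V_J^q\to E$ has norm $O(J^t)$. Hence $A_x$ is invertible and
\begin{equation}\label{eq:AB}
\|A_x^{-1}\|_\HS\lesssim J^{2t}\|B^{-1}\|_\HS.
\end{equation}

Let $E_\zeta$ be the span of the right singular vectors of $B$ with singular value at most $\zeta$. We show that
\begin{equation}\label{eq:count}
\dim E_\zeta\lesssim(J\zeta)^d,\qquad K^{-1}\le\zeta\le1.
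\end{equation}
Let $\varphi=\Qq g\in E_\zeta$ with $\|\varphi\|_0=1$. We localise $\varphi$ first in frequency and then in space.

By \eqref{eq:coercive}, $\lambda\|g\|_b^2\le\zeta$, and so $\|\varphi\|_\beta^2\lesssim\zeta J^{2\beta}$. Put $\ell=C_1J\zeta^{1/(2\beta)}$ with $C_1\geq1$. Since $M^{2\beta}\geq K$, we have $\ell\geq K$. Let $\chi$ be the Fourier multiplier with symbol $\min\{1,(2-\jb k/\ell)_+\}$. If $C_1$ is a large enough constant, then
\begin{equation}\label{eq:chi}
\|\varphi-\chi\varphi\|_0\le\ell^{-\beta}\|\varphi\|_\beta\le1/2.
\end{equation}

Next, let $\psi\in V_{2\ell}^q$ with $\|\psi\|_0=1$, and put $f=\Pi_J\Qq^{-1}\psi$. Assumption~\ref{ass:ell} gives $\|\Qq f\|_0\lesssim1$ and
$$\|\psi-\Qq f\|_0\lesssim J^{-2\beta}\|\psi\|_{2\beta}\lesssim\zeta,\qquad\lambda\|f\|_b^2\lesssim J^{-2\beta}\|\psi\|_\beta^2\lesssim\zeta.$$
Therefore each term on the right side of
$$\jb{D_x\varphi,\psi}=\jb{D_x\varphi,\psi-\Qq f}+\jb{B\varphi,\Qq f}-\ii K^{-1}\jb{\varphi,\Qq f}-\ii\lambda\jb{\Lambda^bg,\Lambda^bf}$$
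is $O(\zeta)$. It follows that $\|\chi D_x\varphi\|_0\lesssim\zeta$. Multiplication by $D_x$ shifts frequencies by at most one unit, so $\|D_x\chi-\chi D_x\|_\op\lesssim\ell^{-1}\le\zeta$. Using \eqref{eq:chi}, we get
$$\|\omega(\cdot-x)\chi\varphi\|_0=\|D_x\chi\varphi\|_0\le C_2\zeta\|\chi\varphi\|_0.$$
Thus every element of $\chi E_\zeta$ has at least $3/4$ of its squared norm in the set $O=\{\omega(\cdot-x)\le2C_2\zeta\}$, which has volume $\lesssim\zeta^d$.

We finish with the trace argument of Landau \cite{Landau}. By \eqref{eq:chi}, $\chi$ is injective on $E_\zeta$. An orthonormal basis $(\psi_j)$ of $\chi E_\zeta\subset V_{2\ell}^q$ satisfies $\sum_j|\psi_j(y)|^2\le\dim V_{2\ell}^q\lesssim J^d$ for every $y$. Integrating over $O$ gives \eqref{eq:count}.

Since also $\dim E\lesssim J^d$, we obtain
$$\|B^{-1}\|_\HS^2=2\int_{1/K}^\infty\frac{\dim E_\zeta}{\zeta^3}d\zeta\lesssim J^d\Big(1+\int_{1/K}^1\zeta^{d-3}d\zeta\Big)\lesssim J^{\max\{d,2\}}\log(2K).$$
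With \eqref{eq:AB}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Let $R(y,y')$ be the matrix-valued kernel of $R$. It is a trigonometric polynomial of degree at most $J$ in each variable, and its $L^2$-norm is $\|R\|_\HS$. Let $\nu_u$ be the conditional law of $Y^u$. By \eqref{eq:Ahat}, $(RZ)^pg(y)$ equals
$$\frac1{N^p}\sum_{u_1,\ldots,u_p}\int R(y,y_1^1)h(y_3^1)R(y_2^1,y_1^2)h(y_3^2)\cdots h(y_3^p)g(y_2^p)\prod_{i=1}^p(\delta_{Y^{u_i}}-\nu_{u_i})(dy^i).$$
So $N^{2p}\EE'\|(RZ)^pg\|_0^2$ is a sum over $(u_1,\ldots,u_{2p})$. By independence, a term vanishes if some index occurs only once. Each remaining term has $m\le p$ distinct indices, all occurring at least twice. For given $m$, there are at most $C_pN^m$ such terms.

Fix one of them and expand its $2p$ differences $\delta_{Y^u}-\nu_u$. In each of the $2^{2p}$ resulting integrals, the positions that carry the same $\delta_{Y^u}$ form a group sharing one variable in $\Ss^3$. A position that carries $\nu_u$ forms a group by itself. Different groups have independent variables with bounded densities.

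Bound these densities and $|h|$ by a constant. What remains is the Lebesgue integral of a product of $2p$ factors $|R|$ and two factors $|g|$. The variable $y$ occurs in two factors. A group of size $j$ gives two variables in $\Ss$, namely its first and second coordinates, and each of them occurs in exactly $j$ factors. No factor contains the same variable twice. Indeed, the second argument of $R$ is always a first coordinate, and its first argument never is.

We integrate the variables one at a time. For a variable that occurs in $j$ factors, we use H\"older's inequality with exponent $j$. This bounds the integral by a product of mixed Lebesgue norms of the factors. A Hilbert-valued trigonometric polynomial $F$ of degree at most $J$ satisfies $\|F\|_{L^\infty}\lesssim J^{d/2}\|F\|_{L^2}$, and hence
$$\|F\|_{L^j}\lesssim J^{d(1/2-1/j)_+}\|F\|_{L^2}.$$
Replacing all mixed norms by $L^2$-norms thus costs a factor $J^{d(j-2)_+}$ for each group of size $j$. Since every index occurs at least twice, the sum of $(j-2)_+$ over the groups is at most $2p-2m$. Altogether,
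$$\EE'\|(RZ)^pg\|_0^2\le C_p\sum_{m=1}^pN^{m-2p}J^{2d(p-m)}\|R\|_\HS^{2p}\|g\|_0^2.$$
By \eqref{eq:Kstar}, $J^{2d}\le N$, and the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:pack}}

By Hoeffding's inequality, a Hamming ball of radius $m/4$ contains at most a fraction $e^{-m/8}$ of $\{-1,1\}^m$. So any subset containing half of the points has at least $e^{m/8}/2$ elements at mutual distance larger than $m/4$.

\medskip\noindent{\it The first set}. Take a real orthonormal basis of the frequencies $J\le\jb k\le8J$. It has $\mathfrak d\asymp J^d$ elements. An antisymmetric matrix with independent uniform signs above the diagonal has operator norm at most $C\sqrt{\mathfrak d}$ with probability at least $1/2$. This is the standard norm bound for matrices with independent centred sub-Gaussian entries \cite[Theorem 4.4.5]{Ver}, applied to the upper triangle. We select separated matrices among these, with $m=\mathfrak d(\mathfrak d-1)/2$, and divide them by $4C\sqrt{\mathfrak d}$.

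\medskip\noindent{\it The second set}. Let $d=1$. Let $\chi_1,\chi_2$ be Fourier multipliers whose symbols are even, $J^{-1}$-Lipschitz and $[0,1]$-valued. The symbol of $\chi_1$ equals $1$ for $5J\le|k|\le7J$ and vanishes unless $4J<|k|<8J$. The symbol of $\chi_2$ equals $1$ for $2J\le|k|\le3J$ and vanishes unless $J<|k|<4J$. For $\epsilon\in\{-1,1\}^{J/2}$, put
$$a_\epsilon=\sum_{i=0}^{J/2-1}\epsilon_i\mathbf 1_{[2i/J,(2i+1)/J)},\qquad A_\epsilon=\tfrac18(\chi_1a_\epsilon\chi_2-\chi_2a_\epsilon\chi_1).$$
Then $A_\epsilon\in\mathcal B_J$. Multiplication by $a_\epsilon$ commutes with $z_1$ and the symbols are $J^{-1}$-Lipschitz, so $c(A_\epsilon)\lesssim J^{-1}$.

Select $e^{J/16}/2$ sign vectors at mutual distance larger than $J/8$, and let $a=a_\epsilon-a_{\epsilon'}$ for two of them. The numbers $2\pi\ii l\jb{a,e_l}$ form the discrete Fourier transform of the jumps of $a$ at the points $i/J$. The squared jumps sum to at least $J$. Parseval's identity on $\ZZ/J\ZZ$ therefore gives
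$$\sum_{3J\le l<4J}|\jb{a,e_l}|^2\geq\frac{J^2}{(8\pi J)^2}.$$
For $2J\le k\le3J$ and $3J\le l<4J$, we have $\jb{(A_\epsilon-A_{\epsilon'})e_k,e_{k+l}}=\jb{a,e_l}/8$. Summing the squares yields $\|A_\epsilon-A_{\epsilon'}\|_\HS^2\gtrsim J$.\qed

\end{document}
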